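\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Separation of Cartoon and Texture]{A Short Proof of Asymptotic\\ Separation of Cartoon and Texture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An image in which a cartoon is overlaid with texture can be split into these two layers by minimizing the $\ell_1$ norm of curvelet and Gabor analysis coefficients. Kutyniok showed in a continuum model that the relative error of this method tends to zero at fine scales.

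We give a short, self-contained proof. The significant curvelet coefficients are located by integrating by parts along the edge, so the edge never has to be straightened. Their coherence with the Gabor frame follows from a single estimate, valid for all window sizes. The argument yields an explicit error bound for arbitrary textures. We also correct two points in the original formulation.
\end{abstract}

\maketitle

\section{Introduction}

Many images show smooth regions with sharp outlines, the \emph{cartoon}, together with oscillating patterns, the \emph{texture}. Only the sum is observed, and one would like to recover each layer. A successful strategy is to choose for each layer a frame in which it is sparse, and to distribute the image between the two frames by $\ell_1$ minimization \cite{SED05,ESQD05}.

Donoho and Kutyniok \cite{DK13} developed a theory for such methods, based on clusters of significant coefficients, and applied it to points and curves. Guo and Labate \cite{GL15} treated points and polyhedra in three dimensions. For cartoon and texture, the separation theorem is due to Kutyniok \cite{Kut13}. Her proof cuts the edge into pieces, straightens them by diffeomorphisms, and transports the clusters back by the methods of \cite{DK13}. It then estimates the coherences in three regimes of the Gabor window size. Do, Levie and Kutyniok \cite{DLK22} combined separation with inpainting. They work with a straight edge and refer to the same reduction for curved ones; see also \cite{Do22}.

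We prove the theorem of \cite{Kut13} without straightening the edge and without distinguishing regimes. We keep the $\ell_1$ inequality of \cite{DK13}, whose short proof is included, and the idea from \cite{DK13,Kut13} of clustering the curvelets tangent to the edge. The passage from a region to its boundary by the divergence theorem is classical \cite{Her62}. Guo and Labate \cite{GL09} used it, together with oscillatory integral estimates, for shearlet coefficients. Our Lemma \ref{lem:cartoon} is a version of this technique for $\ell_1$ sums.

We write $\br{x}=(1+|x|^2)^{1/2}$ and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the cartoon, the windows, and orders of decay or differentiation. They do not depend on the scale $j$, the window size $s$, or the frame indices. The scale $j$ is always assumed to be large.

\subsection{The Cartoon Model}

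Let $\tau$ be a simple closed regular $C^\infty$ curve, parametrized by arclength, with interior $B_\tau$. A cartoon is a function
\[
\cC=f_0+f_1\cdot 1_{B_\tau},\qquad f_0,f_1\in C^2_c(\RR^2).
\]

\subsection{The Texture Model}

Let $\hat g\in C^\infty(\RR^2)$ be supported in $[-1,1]^2$ and satisfy $\sum_{n\in\ZZ^2}|\hat g(\xi+n)|^2=1$. For a window size $s>0$ put
\[
g_{m,n}(x)=s\,g\big(s(x-x_m)\big)e^{isn\cdot x},\qquad x_m=\tfrac{m}{2s},\quad m,n\in\ZZ^2 .
\]
A texture is a function $\cT_s=\sum_{m,n}d_{m,n}g_{m,n}$, where $d\in\ell_1$ is a fixed sequence.

In \cite{Kut13} the window is also required to satisfy $|g(x)|\sim e^{-|x|}$. No window does, since $\hat g$ would then be real analytic and compactly supported. We drop this requirement.

\subsection{The Sparsifying Systems}

The functions $g_{m,n}$ form a tight frame $\Phi_2$ whose bound does not depend on $s$ \cite{DGM86}. Since $g$ is a Schwartz function, for every $N$,
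\begin{equation}\label{eq:gabor}
|g_{m,n}(x)|\lesssim s\,\br{s(x-x_m)}^{-N}.
\end{equation}

Let $W$ and $V$ be the smooth radial and angular curvelet windows, with supports $[1/2,2]$ and $[-1,1]$. To an index $\eta=(j',\theta,k)$ we associate $e_\theta=(\cos\theta,\sin\theta)$ and
\[
R=2^{j'},\qquad Ax=\big(R\,x\cdot e_\theta,\;R^{1/2}\,x\cdot e_\theta^\perp\big),\qquad x_\eta=A^{-1}k .
\]
With $\omega$ the polar angle of $\xi$, the curvelet $\gamma_\eta$ is given by
\[
\hat\gamma_\eta(\xi)=R^{-3/4}\,W(|\xi|/R)\,V\big(R^{1/2}(\omega-\theta)\big)\,e^{-i\xi\cdot x_\eta}.
\]
Here $k\in\ZZ^2$, and $\theta$ runs through equispaced angles with spacing $\sim R^{-1/2}$. After adjusting constants and adding coarse-scale elements, which are uniformly bounded and band-limited to a fixed ball, one obtains the curvelet tight frame $\Phi_1$ \cite[Sect.~4.3]{CD05}. Neither these adjustments nor the identification of opposite directions affects our arguments.

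Call $\phi$ a \emph{profile} if $\hat\phi$ is supported in $\{1/4\le|\zeta_1|\le 2,\ |\zeta_2|\lesssim1\}$ and each of its derivatives is $O(1)$. This is a band-limited form of the curvelet molecules of \cite{CDe05}. The substitution $\xi=A^T\zeta$ turns the arguments of $W$ and $V$ into
\[
(\zeta_1^2+\zeta_2^2/R)^{1/2}\qquad\text{and}\qquad R^{1/2}\arctan(R^{-1/2}\zeta_2/\zeta_1),
\]
whose derivatives are bounded on this set uniformly in $R$. At fine scales we therefore have
\begin{equation}\label{eq:curvelet}
\gamma_\eta(x)=R^{3/4}\phi(Ax-k)
\end{equation}
with a profile $\phi$ that does not depend on $k$. If $\phi$ is a profile, then so are $\bar\phi$, $\partial_2\phi$ and $\partial_1^{-1}\phi$, the last being defined by dividing $\hat\phi$ by $i\zeta_1$. Every profile satisfies, for all $N$, $z\in\RR^2$ and $\lambda\ge0$,
\begin{equation}\label{eq:profile}
|\phi(z)|\lesssim\br{z}^{-N},\qquad \sum_{k:\,|z-k|\ge\lambda}|\phi(z-k)|\lesssim\br{\lambda}^{-N}.
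\end{equation}

\subsection{Energy Matching}

Define filters by $\hat F_j(\xi)=W(|\xi|/2^j)$. At scale $j$ we use a window size $s=s_j$ and observe
\[
f_j=\cC_j+\cT_j,\qquad \cC_j=F_j\star\cC,\quad \cT_j=F_j\star\cT_{s_j}.
\]
As in \cite{Kut13}, the cartoon is assumed to satisfy $|\hat\cC(\xi)|\sim|\xi|^{-3/2}$ at high frequencies. We use this only through the following consequence of Plancherel's theorem:
\begin{equation}\label{eq:normC}
\|\cC_j\|_2\sim2^{-j/2}.
\end{equation}
Put $\rho_j=2^j/s_j$ and $\cA_j=\{\xi:\rho_j/2\le|\xi|\le2\rho_j\}$. The \emph{energy matching condition} is
\begin{equation}\label{eq:energy}
\sum_{n\in\ZZ^2\cap\cA_j}\ \sum_{m,\tilde m}e^{-|m-\tilde m|/2}\,d_{m,n}\overline{d_{\tilde m,n}}=2^{-j}.
\end{equation}

\subsection{The $\ell_1$ Minimization Problem}

Write $\Phi_1^T$ and $\Phi_2^T$ for the analysis operators. The recovered layers $(C_j,T_j)$ are any solution of
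\begin{equation}\label{eq:sep}
\min_{C,T\in L^2}\ \|\Phi_1^TC\|_1+\|\Phi_2^TT\|_1\quad\text{subject to}\quad C+T=f_j .
\end{equation}
The objective is coercive and weakly lower semicontinuous, so solutions exist whenever it is finite somewhere. For frames $\Phi=(\varphi_p)$, $\Psi=(\psi_q)$ and a set $\cS$ of indices of $\Phi$, the \emph{cluster coherence} is
\[
\mu_c(\cS,\Phi;\Psi)=\sup_q\sum_{p\in\cS}|\ip{\varphi_p}{\psi_q}| .
\]
The following estimate is due to Donoho and Kutyniok \cite[Sect.~2]{DK13}.

\begin{proposition}\label{prop:l1}
Let both frame bounds be at least $c_0>0$, and let $\Phi_1^T\cC_j$ and $\Phi_2^T\cT_j$ be summable. If $\mu_c(\cS_1,\Phi_1;\Phi_2)$ and $\mu_c(\cS_2,\Phi_2;\Phi_1)$ are at most $c_0/4$, then
\[
\|C_j-\cC_j\|_2+\|T_j-\cT_j\|_2\le 4c_0^{-1/2}\big(\|1_{\cS_1^c}\Phi_1^T\cC_j\|_1+\|1_{\cS_2^c}\Phi_2^T\cT_j\|_1\big).
\]
\end{proposition}

\subsection{The Separation Theorem}

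The Gabor frequencies that can interact with a curvelet $\gamma$ lie in
\[
M(\gamma)=\big(s_j^{-1}\supp\hat\gamma+[-1,1]^2\big)\cap\ZZ^2,
\]
that is, $\ip{\gamma}{g_{m,n}}=0$ for $n\notin M(\gamma)$. Let $M_j=M(\gamma_{j,0,0})$. The set printed in \cite{Kut13} is
\[
M_j'=s_j^{-1}\big(\supp\hat\gamma_{j,0,0}+B_1(0,1)\big)\cap\ZZ^2,
\]
where the unit ball $B_1(0,1)$ is added before the dilation. The proof of \cite[Lem.~3.1]{Kut13} uses the vanishing property just stated, which holds for $M_j$ but in general not for $M_j'$. We therefore take $M_j$ as the intended set, but we treat both.

We can now state \cite[Thm.~1.1]{Kut13}. Here $B(0,r)$ is the closed Euclidean disc.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:energy}, and let $r_{1,j},r_{2,j}>0$ satisfy
\begin{equation}\label{eq:tail}
\sum_{\substack{(m,n)\notin B(0,r_{1,j})\times B(0,r_{2,j})\\ n\in\cA_j}}\ \sum_{\tilde m\in\ZZ^2}|d_{\tilde m,n}|\,e^{-|\tilde m-m|/2}=o(2^{-j/2})
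\end{equation}
as well as
\begin{enumerate}
\item[(i)] $|B(0,r_{2,j})\cap M_j|=o(2^{3j/4}s_j^{-1})$, if $s_j=o(2^j)$;
\item[(ii)] $|B(0,r_{1,j})\cap\ZZ^2|=o(2^{-3j/4}s_j)$, if $s_j=\Omega(2^j)$.
\end{enumerate}
Then
\begin{equation}\label{eq:goal}
\frac{\|C_j-\cC_j\|_2+\|T_j-\cT_j\|_2}{\|\cC_j\|_2+\|\cT_j\|_2}\to0,\qquad j\to\infty .
\end{equation}
The same holds with $M_j'$ in place of $M_j$, provided that $s_j\le2^{(1-\varepsilon)j}$ for some $\varepsilon>0$ and all large $j$.
\end{theorem}

The proviso for $M_j'$ cannot be omitted: Subsection \ref{subsec:example} gives a counterexample. We deduce Theorem \ref{thm:main} from a bound that uses neither a texture model nor energy matching.

\begin{theorem}\label{thm:uniform}
There is $c>0$ such that the following holds for all large $j$ and all $s>0$. If $\cT_j\in L^2(\RR^2)$ has summable Gabor coefficients and $\mu_c(\cS_2,\Phi_2;\Phi_1)\le c$, then
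\[
\|C_j-\cC_j\|_2+\|T_j-\cT_j\|_2\lesssim 2^{-3j/4}+\|1_{\cS_2^c}\Phi_2^T\cT_j\|_1 .
\]
\end{theorem}

It also gives analogues of (i) and (ii) for clusters of general shape and textures that vary freely with $j$.

\begin{corollary}\label{cor:general}
Let $\cT_j\in L^2(\RR^2)$ have summable Gabor coefficients. Let $\cS_{2,j}=I_j\times J_j\subseteq\ZZ^2\times\ZZ^2$, with $J_j$ within distance $2$ of $\cA_j$, and suppose that $\|1_{\cS_{2,j}^c}\Phi_2^T\cT_j\|_1=o(2^{-j/2})$. Then \eqref{eq:goal} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $s_j=o(2^j)$ and $\sup_\eta|J_j\cap M(\gamma_\eta)|=o(2^{3j/4}s_j^{-1})$;
\item[(ii)] $s_j\sim2^j$ and $|I_j|=o(2^{-3j/4}s_j)$.
\end{enumerate}
\end{corollary}

These results are proved in Subsection \ref{subsec:proofs}.

\subsection{Interpretation}

The Gabor window size drops out because the edge is one-dimensional. A wider atom meets more of the curvelets along the edge, but its amplitude is smaller by the same factor.

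The hypotheses of Theorem \ref{thm:main} are more restrictive than they appear. They confine the significant Gabor frequencies to the inner rim of $\cA_j$, where the filter is very small. Consequently $\|\cT_j\|_2=o(\|\cC_j\|_2)$ in spite of \eqref{eq:energy}; see Lemma \ref{lem:texture}. The real task is to show that the cartoon does not leak into the Gabor layer. The power-law textures of \cite[Cor.~1.1]{Kut13} are not concentrated on this rim. They do not satisfy the hypotheses, and we make no claim about them.

Theorem \ref{thm:uniform} does not depend on this effect. For instance, Corollary \ref{cor:general} applies to $s_j=2^{j/2}$ and $\cT_j=2^{-j/2}g_{0,n_j}$ with any $n_j\in\cA_j\cap\ZZ^2$, where the two layers have comparable energy.

\section{Relative Sparsity}

\subsection{Cartoon}\label{subsec:cartoon}

Only curvelets with $|j'-j|\le1$ meet $\cC_j$, so here $R\sim2^j$. For such an index $\eta$ we describe the edge in the coordinates of the curvelet:
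\[
y(t)=A\tau(t)-k,\qquad P(t)=R^{1/2}\,\tau'(t)\cdot e_\theta,\qquad Q(t)=\tau'(t)\cdot e_\theta^\perp .
\]
With $D=R^{-1/2}\frac{d}{dt}$ we have
\begin{equation}\label{eq:ode}
Dy=(P,Q),\qquad |D^{p+1}P|+|D^pQ|\lesssim1\quad(p\ge0).
\end{equation}
Put $L=2^{j/25}$. Our cluster is the finite set of curvelets that nearly touch the edge and are nearly tangent to it:
\[
\cS_{1,j}=\{\eta:\ |j'-j|\le1,\ \text{and } |y(t)|\le L,\ |P(t)|\le2L\text{ for some }t\}.
\]

\begin{lemma}\label{lem:cartoon}
$\|1_{\cS_{1,j}^c}\Phi_1^T\cC_j\|_1\lesssim2^{-3j/4}$.
\end{lemma}

\begin{proof}
Fix one of the $O(R^{1/2})$ pairs $(j',\theta)$. Moving the filter onto the curvelet multiplies the Fourier transform of its profile by a function with bounded derivatives. Hence
\[
\ip{\cC_j}{\gamma_\eta}=R^{3/4}c_k,\qquad c_k=\int\cC(x)\,\phi_0(Ax-k)\,dx,
\]
for a profile $\phi_0$. It suffices to show that $\sum|c_k|\lesssim R^{-2}$, where the sum is over those $k$ with $\eta\notin\cS_{1,j}$.

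\emph{Step 1: Reduction to the edge.}
Let $\phi_1=\partial_1^{-1}\phi_0$, let $\nu$ be the outer unit normal, and let $\partial$ be the derivative in direction $e_\theta$. Since $\partial[\phi_1(Ax-k)]=R\,\phi_0(Ax-k)$, the divergence theorem gives
\[
Rc_k=\int a(t)\,\phi_1(y(t))\,dt-\int\big(\partial f_0+1_{B_\tau}\partial f_1\big)(x)\,\phi_1(Ax-k)\,dx,
\]
where $a=f_1(\tau)\,\nu\cdot e_\theta$. Apply the same identity to the last integral. It becomes $R^{-1}$ times the integral of $(\partial_1^{-1}\phi_1)(Ax-k)$ against a measure of total variation $O(1)$ that does not depend on $k$. By \eqref{eq:profile}, its $\ell_1$ norm in $k$ is $O(R^{-1})$.

The function $a$ has $C^2$ norm $O(1)$. Convolving it with an even bump of integral $1$ and width $R^{-1/2}$ gives a function $\tilde a$ with $|a-\tilde a|\lesssim R^{-1}$ and $|D^p\tilde a|\lesssim1$ for all $p$. Using \eqref{eq:profile} again, we are left to prove
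\begin{equation}\label{eq:edge}
\sum_{k:\,\eta\notin\cS_{1,j}}\Big|\int\tilde a\,\phi_1(y)\,dt\Big|\lesssim R^{-1}\sim L^{-25}.
\end{equation}
Choose $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and write $\tilde a=\chi(P/L)\tilde a+a_0$.

\emph{Step 2: The tangential part.}
If $\eta\notin\cS_{1,j}$, then $|y|>L$ wherever $\chi(P/L)\neq0$. By \eqref{eq:profile}, the first summand contributes $O(L^{-25})$ to \eqref{eq:edge}.

\emph{Step 3: The transversal part.}
Say that a smooth function $b$ on the curve has \emph{size} $\lambda$ if it does not depend on $k$, is supported in $\{|P|\ge L\}$, and satisfies $|D^pb|\lesssim\lambda$ for all $p\ge0$. By \eqref{eq:ode}, $a_0$ has size $1$.

Let $\phi$ be a profile and $\psi=\partial_1^{-1}\phi$. The chain rule gives
\[
D[\psi(y)]=P\,\phi(y)+Q\,(\partial_2\psi)(y).
\]
Multiplying by $b/P$ and integrating by parts over the closed curve, we obtain
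\[
\int b\,\phi(y)\,dt=-\int D\Big(\frac bP\Big)\,\psi(y)\,dt-\int\frac{bQ}{P}\,(\partial_2\psi)(y)\,dt .
\]
By \eqref{eq:ode}, $1/P$ and all its $D$-derivatives are $O(1/L)$ on $\{|P|\ge L\}$. So an integral with an amplitude of size $\lambda$ equals a sum of two integrals of the same form with amplitudes of size $\lambda/L$. After $25$ such steps, \eqref{eq:profile} shows that $a_0$ also contributes $O(L^{-25})$ to \eqref{eq:edge}.
\end{proof}

\subsection{Texture}

In this subsection we write $\rho=\rho_j$. We first estimate the effect of the filter on a single atom.

\begin{lemma}\label{lem:atom}
If $\rho\ge1$, then $\|\Phi_2^T(F_j\star g_{m,n})\|_1\lesssim1$. If moreover $\kappa\ge0$ and $|n|/\rho\notin(\frac12+\kappa,2]$, then this norm is $O((\kappa+1/\rho)^N)$ for every $N$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $|\ip{F_j\star g_{m,n}}{g_{m',n'}}|$ is a constant multiple of
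\[
\Big|\int W(|\zeta|/\rho)\,\hat g(\zeta-n)\,\overline{\hat g(\zeta-n')}\,e^{i(m'-m)\cdot\zeta/2}\,d\zeta\Big| .
\]
This vanishes for all but nine values of $n'$. Four integrations by parts bound it by $O(w\br{m-m'}^{-4})$, where $w$ is the maximum of $|W^{(p)}(|\zeta|/\rho)|$ over $p\le4$ and $\zeta\in n+[-1,1]^2$. Summing over $(m',n')$ gives $O(w)$. Both claims follow, since $W$ vanishes to infinite order outside $(1/2,2)$.
\end{proof}

\begin{lemma}\label{lem:texture}
Under the hypotheses of Theorem \ref{thm:main}, $\|\Phi_2^T\cT_j\|_1=o(2^{-j/2})$.
\end{lemma}

\begin{proof}
If $\rho$ were bounded along a subsequence, the left side of \eqref{eq:energy} would take only finitely many values along it, which is impossible. Hence $\rho\to\infty$, and we are in case (i). Its right side equals $o(2^{-j/4}\rho)$.

Put $r=r_{2,j}$ and $\Delta_n=\sum_m|d_{m,n}|$. Keeping only the terms with $\tilde m=m$ and $|n|>r$ in \eqref{eq:tail} gives
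\begin{equation}\label{eq:outer}
\sum_{n\in\cA_j,\ |n|>r}\Delta_n=o(2^{-j/2}).
\end{equation}
On the other hand, \eqref{eq:energy} implies $\sum_{n\in\cA_j}\Delta_n\ge2^{-j/2}$. Therefore $r\ge\rho/2$. The point $(\lfloor\rho/2\rfloor,0)$ then lies in $B(0,r)\cap M_j$, and (i) forces $\rho\ge2^{j/4}$. In the version with $M_j'$, we have $\rho\ge2^{\varepsilon j}$ by assumption.

Both $M_j$ and $M_j'$ contain all lattice points $(p,0)$ with $\rho/2\le p\le2\rho$. So (i) also yields $\min(r,2\rho)-\rho/2-1\le o(2^{-j/4}\rho)$, and thus
\[
r/\rho\le\tfrac12+\kappa,\qquad \kappa=1/\rho+2^{-j/4}.
\]
The second bound of Lemma \ref{lem:atom} therefore applies to every $n$ that does not occur in \eqref{eq:outer}. Using the first bound for the remaining $n$, we get
\[
\|\Phi_2^T\cT_j\|_1\lesssim o(2^{-j/2})+(\kappa+1/\rho)^N\|d\|_1 .
\]
Since $\kappa+1/\rho$ decays exponentially in $j$, it remains to take $N$ large.
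\end{proof}

\section{Cluster Coherence}

\subsection{One Curvelet and One Gabor Element}

The following bound uses only spatial decay.

\begin{lemma}\label{lem:pair}
Let $\gamma_\eta$ be a fine-scale curvelet, $s>0$, and $\sigma=\min(s,R^{1/2})$. Then
\[
|\ip{\gamma_\eta}{g_{m,n}}|\lesssim R^{-3/4}\,\sigma\,\br{\sigma(x_\eta-x_m)}^{-2}.
\]
\end{lemma}

\begin{proof}
Since $|Az|\ge\sigma|z|$ for all $z$ and $s\ge\sigma$, every $x$ satisfies
\[
\br{\sigma(x_\eta-x_m)}\lesssim\br{A(x-x_\eta)}\,\br{s(x-x_m)}.
\]
By \eqref{eq:gabor}, \eqref{eq:curvelet} and \eqref{eq:profile} with $N=6$, it follows that
\[
\br{\sigma(x_\eta-x_m)}^{2}\,|\ip{\gamma_\eta}{g_{m,n}}|\lesssim R^{3/4}s\int\br{A(x-x_\eta)}^{-4}\br{s(x-x_m)}^{-4}\,dx .
\]
Integration in direction $e_\theta$ gives a factor $R^{-1}$. Integration in direction $e_\theta^\perp$ gives $\min(R^{-1/2},s^{-1})=\sigma/(sR^{1/2})$.
\end{proof}

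\subsection{The Curvelet Cluster}

We now sum this bound along the edge.

\begin{lemma}\label{lem:mu1}
$\mu_c(\cS_{1,j},\Phi_1;\Phi_2)\lesssim2^{-j/20}$, uniformly in $s>0$.
\end{lemma}

\begin{proof}
Consider one of the three scales $j'$ at a time. Call $\eta$ \emph{adjacent to $t$} if $|P(t)|\le3L$ and $|y(t)|\le5L$. We use three facts.
\begin{itemize}
\item By \eqref{eq:ode}, every $\eta\in\cS_{1,j}$ is adjacent to all $t$ in an interval of length $R^{-1/2}$.
\item At most $O(L^3)$ indices are adjacent to a given $t$, since there are $O(L)$ choices of $\theta$ and then $O(L^2)$ choices of $k$.
\item If $\eta$ is adjacent to $t$, then $\sigma|x_\eta-\tau(t)|\le5L$. Replacing $x_\eta$ by $\tau(t)$ in Lemma \ref{lem:pair} therefore costs a factor $O(L^2)$.
\end{itemize}
Averaging each term over its interval, we obtain
\[
\sum_{\eta\in\cS_{1,j}}|\ip{\gamma_\eta}{g_{m,n}}|\lesssim R^{-3/4}\,R^{1/2}L^5\int\sigma\,\br{\sigma(\tau(t)-x_m)}^{-2}\,dt .
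\]
The curve consists of finitely many arcs, on each of which one coordinate of $\tau'$ has modulus at least $1/2$. Substituting the corresponding coordinate of $\tau$ for $t$ shows that the integral is $O(1)$. Finally, $L^5R^{-1/4}\sim2^{-j/20}$.
\end{proof}

\subsection{The Gabor Cluster}

The next lemma is needed only for Corollary \ref{cor:general}.

\begin{lemma}\label{lem:mu2}
In both cases of Corollary \ref{cor:general}, $\mu_c(\cS_{2,j},\Phi_2;\Phi_1)\to0$.
\end{lemma}

\begin{proof}
In case (i), the frequency support of the cluster meets only curvelets with $R\sim2^j$. These satisfy $\|\gamma_\eta\|_1\lesssim2^{-3j/4}$. Since $\sum_m|g_{m,n}|\lesssim s_j$ pointwise, each $n\in J_j\cap M(\gamma_\eta)$ contributes $O(2^{-3j/4}s_j)$, and the other $n$ contribute nothing.

In case (ii), $|J_j|\lesssim1$, and the cluster meets only curvelets with $\|\gamma_\eta\|_\infty\lesssim2^{3j/4}$. Since $\|g_{m,n}\|_1\lesssim s_j^{-1}$, the coherence is $O(|I_j|\,2^{3j/4}s_j^{-1})$.
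\end{proof}

\section{Proofs}

\subsection{Proofs of the Separation Results}\label{subsec:proofs}

\subsubsection{Proof of Proposition \ref{prop:l1}}

Let $h=C_j-\cC_j=\cT_j-T_j$, and let $\delta$ be the sum of the two tails in the statement. The quantity $X=\|\Phi_1^Th\|_1+\|\Phi_2^Th\|_1$ is finite, because both decompositions of $f_j$ have finite objective. For complex $z,w$ we have
\[
|z+w|-|z|\ge|w|-2\min(|z|,|w|).
\]
Apply this with $z$ a coefficient of a true layer and $w$ the corresponding coefficient of its error, and sum over both frames. By minimality the left side is at most $0$. Hence
\[
X\le2\|1_{\cS_1}\Phi_1^Th\|_1+2\|1_{\cS_2}\Phi_2^Th\|_1+2\delta .
\]
Expanding $h$ in the tight frame $\Phi_2$ gives
\[
\|1_{\cS_1}\Phi_1^Th\|_1\le c_0^{-1}\mu_c(\cS_1,\Phi_1;\Phi_2)\,\|\Phi_2^Th\|_1\le\tfrac14\|\Phi_2^Th\|_1,
\]
and likewise with the frames exchanged. Thus $X\le4\delta$. The claim follows from $2\|h\|_2\le c_0^{-1/2}X$. \qed

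\subsubsection{Proof of Theorem \ref{thm:uniform}}

Apply Proposition \ref{prop:l1} with $\cS_1=\cS_{1,j}$ and $c=c_0/4$. Lemma \ref{lem:mu1} verifies the coherence condition for $\cS_1$. Lemma \ref{lem:cartoon} bounds the tail of $\Phi_1^T\cC_j$, and also shows that this sequence is summable, because $\cS_{1,j}$ is finite. \qed

\subsubsection{Proof of Theorem \ref{thm:main}}

Take $\cS_2=\emptyset$ in Theorem \ref{thm:uniform}. By Lemma \ref{lem:texture}, the numerator in \eqref{eq:goal} is $o(2^{-j/2})$. By \eqref{eq:normC}, the denominator is at least a constant times $2^{-j/2}$. \qed

\subsubsection{Proof of Corollary \ref{cor:general}}

Combine Theorem \ref{thm:uniform}, Lemma \ref{lem:mu2} and \eqref{eq:normC}. \qed

\subsection{Necessity of the Proviso for $M_j'$}\label{subsec:example}

The proofs above do not depend on this subsection. We construct a texture that satisfies \eqref{eq:energy}, \eqref{eq:tail} and (i) with $M_j'$, but violates \eqref{eq:goal}. The idea is to place a multiple of a curvelet-like function at a frequency just outside $\cA_j$, where the hypotheses do not see it.

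\emph{Meeting the hypotheses.}
Let $k_q=100^q$ for $q\ge1$. For even $q$, block $q$ consists of the points $(k_q,l)$ with $1\le l\le10^q$. For odd $q$, it consists of $(k_q,1)$ alone. All points of block $q$ have modulus in $(k_q,k_q+\frac12)$.

To the odd blocks we assign increasing scales $j_q\ge10^q$, chosen below. The remaining scales are assigned to the points of the even blocks, in order of increasing modulus. If scale $j$ is assigned to the point $n_j$ of block $q$, set
\[
\rho_j=2|n_j|,\qquad r_{2,j}=k_q+\tfrac12,\qquad d_{0,n_j}=(2^{-j}-2^{-j^+})^{1/2}.
\]
Here $j^+$ is the scale of the next point of the block, or $\infty$ if there is none. Then \eqref{eq:energy} holds by telescoping, and \eqref{eq:tail} holds if $r_{1,j}$ is large enough.

We have $\rho_j\lesssim j^2$ and $|n_j|-k_q\gtrsim1/\rho_j$. For large $j$, every point of $M_j'$ therefore lies on the horizontal axis and has modulus at least $k_q+1$. So the intersection in (i) is empty.

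\emph{The hidden term.}
Fix $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=1$. Let $q$ be odd, $j=j_q$ and $n=(k_q,0)$. Define the numbers $d_{(0,p),n}$, $p\in\ZZ$, by the Fourier series
\[
\sum_pd_{(0,p),n}\,e^{-ip\zeta_2/2}=2^{-q}\beta(2^{j/2}\zeta_2),\qquad|\zeta_2|\le2\pi .
\]
Their $\ell_1$ norm is $O(2^{-q})$ whatever the value of $j$. Setting all other coefficients to zero, we get $d\in\ell_1$. The point $n$ lies in none of the annuli, so the hypotheses still hold. At scale $j$, with $s=s_j$, we have $\cT_j=u+v$, where $v=2^{-j/2}F_j\star g_{0,n_j}$ and
\[
s\,\hat u(s\zeta)=2^{-q}\,W(|\zeta|/\rho_j)\,\hat g(\zeta-n)\,\beta(2^{j/2}\zeta_2).
\]

\emph{Failure of separation.}
The problem at this scale depends only on $q$ and $j$. Fix a large odd $q$, which fixes $\rho_j$, and let $j\to\infty$. Constants may now depend on $q$. The function $s\,\hat u(s\zeta_1,s2^{-j/2}\zeta_2)$ converges in $C_c^\infty$. Its limit is nonzero, because $|\hat g(0)|=1$ and $|n_j|-k_q$ is small. Hence
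\[
\|u\|_1\lesssim2^{-j},\qquad\|u\|_2\sim2^{-j/4},\qquad\|u\|_\infty\lesssim2^{j/2},
\]
and $\hat u$ meets $O(1)$ curvelet wedges. It follows that
\[
\|\Phi_1^Tu\|_1\lesssim2^{-j/4},\qquad\|\Phi_2^Tu\|_\infty\lesssim2^{-j/2}.
\]
The first two facts in the proof of Lemma \ref{lem:mu1} give $|\cS_{1,j}|\lesssim L^32^{j/2}$. Each curvelet coefficient of the bounded function $\cC_j$ is $O(2^{-3j/4})$, so $\|\Phi_1^T\cC_j\|_1\to0$ by Lemma \ref{lem:cartoon}. Also $\|\Phi_2^Tv\|_1\to0$ by Lemma \ref{lem:atom}.

Comparison with the pair $(\cC_j+u,v)$ in \eqref{eq:sep} now shows that $\|\Phi_2^TT_j\|_1\to0$. Consequently
\[
|\ip{T_j}{u}|\lesssim\|\Phi_2^TT_j\|_1\,\|\Phi_2^Tu\|_\infty=o(\|u\|_2^2).
\]
Since $\|\cC_j\|_2+\|v\|_2=o(\|u\|_2)$, the quotient in \eqref{eq:goal} is at least $2-o(1)$. Choosing $j_q$ large enough for each large odd $q$ makes the quotient exceed $1$ at infinitely many scales.

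\end{document}
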